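# A short proof of the two-scale transformation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiedemann proved that two-scale convergence commutes with locally periodic changes of variables, and found the transformation rules for gradients. We derive these results from the definition of two-scale convergence and one elementary lemma. The proof uses no unfolding operator, no two-scale compactness theorem and no subsequences. The main observation is that the hypotheses become invariant under inversion once periodicity of the reference domain is dropped. The converse implication is then the direct implication applied to the inverse map.

## 1. Introduction

### Known results

Peter [6] proposed to homogenise problems on a non-periodic perforated domain in three stages: map the domain to a periodic one, pass to the two-scale limit of Nguetseng [5] and Allaire [1], and map back.

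Wiedemann [9] justified this procedure. His Theorem 3.8 says that weak two-scale convergence commutes with the change of variables. Theorems 3.9 and 3.10 give the rules for $\varepsilon\nabla u_\varepsilon$ and $\nabla u_\varepsilon$. Theorem 3.14 transfers strong convergence in $L^p$ to strong convergence in every $L^q$ with $1<q<p$. We call these four statements the *transformation theorem*.

The work was published as [10] and developed in the thesis [11]. The later papers [12, 13, 14] quote the theorem. In [12, Lemma 8.1] the strong statement is quoted as an equivalence, and we prove that form too.

### What is new

The contribution is a simpler proof. The table compares it with the preprint [9], whose numbering we follow. I have not been able to consult the proofs in [10, 11].

| Task | In [9] | Here |
|---|---|---|
| Limits of Jacobians and transformed test functions | Unfolding and a product theorem (Theorems 2.9, 2.13, 2.14), then Lemmas 3.3 and 3.6 | Lemma 2, proved by expanding a square |
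| Converse implications | Three compactness results on perforated domains (Proposition 3.5, resting in part on [2]) and subsequence arguments | Symmetry under inversion |
| Gradient rules | Two further passages to the limit | One application of the chain rule |
| Strong convergence | Unfolding, with a loss of exponent | Lower semicontinuity of the norm, with no loss |

The proof also needs fewer hypotheses. The domains need not be periodic, Lipschitz or connected, and the gradient rules need no bound on the functions themselves.

The change of variables in Step 1 below and the corrector formula (8) are Wiedemann's. Lemma 2 is a form of the familiar principle that continuous functions preserve strong convergence; compare the treatments of two-scale convergence in [7, 8]. Expanding the square is Allaire's device [1, Theorem 1.8]. Every fact about two-scale convergence that we use is proved below.

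## 2. Statement

### Two-scale convergence

Let $\varepsilon$ run through a positive sequence tending to $0$. Let $1<p<\infty$, $p'=p/(p-1)$ and $Y=[0,1]^N$. Fix a closed ball $B\subset\mathbb R^N$ containing all the domains considered. **Functions defined on subsets of $B$ or $B\times Y$ are extended by zero.** We write $\int$ for the integral over $B$ and $\iint$ for the integral over $B\times Y$.

Let $\mathcal C$ be the space of continuous functions $\varphi(x,y)$ on $B\times\mathbb R^N$ that are $\mathbb Z^N$-periodic in $y$. It is dense in $L^r(B\times Y)$ for $1\le r<\infty$. With $\varphi^\varepsilon(x)=\varphi(x,x/\varepsilon)$, we have

$$\int\varphi^\varepsilon\longrightarrow\iint\varphi\qquad(\varphi\in\mathcal C).\tag{1}$$

Indeed, for $\varphi=f(x)e^{2\pi ik\cdot y}$ this follows from the Riemann–Lebesgue lemma, and sums of such functions approximate every $\varphi\in\mathcal C$ uniformly.

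Let $v\in L^p(B\times Y)$. We write $v_\varepsilon\rightharpoonup v$ in $L^p$ (*weak two-scale convergence*) if $v_\varepsilon$ is bounded in $L^p(B)$ and

$$\int v_\varepsilon\varphi^\varepsilon\longrightarrow\iint v\varphi\qquad\text{for all }\varphi\in\mathcal C.$$

We write $v_\varepsilon\to v$ in $L^p$ (*strong two-scale convergence*) if also $\|v_\varepsilon\|_p\to\|v\|_p$. Vectors and matrices are tested componentwise and carry the Euclidean norm.

By (1), the constant sequence $1$ converges to $1$. If $v_\varepsilon\rightharpoonup v$, then Hölder's inequality and (1) give $\iint v\varphi\le\|\varphi\|_{p'}\liminf\|v_\varepsilon\|_p$. By density,

$$\|v\|_p\le\liminf\|v_\varepsilon\|_p.\tag{2}$$

### Transformations

A *transformation* consists of the following maps.

- A sequence of $C^1$-diffeomorphisms $\psi_\varepsilon:\hat\Omega_\varepsilon\to\Omega_\varepsilon$ between open sets contained in $B$.
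- A bijection $\Phi(x,y)=(x,\psi_0(x,y))$ from $\hat Q$ onto $Q$. Here $\hat Q,Q\subset B\times Y$ are Borel sets, and $\Phi,\Phi^{-1}$ are Borel maps. Each $\psi_0(x,\cdot)$ is a $C^1$-diffeomorphism between the sections of $\hat Q$ and $Q$ at $x$, which are open and may be empty.

Its *data* are the functions

$$a_\varepsilon=(d_\varepsilon,M_\varepsilon)=\Big(\frac{\psi_\varepsilon-x}{\varepsilon},\ D\psi_\varepsilon-I\Big),\qquad a=(d,M)=(\psi_0-y,\ D_y\psi_0-I),$$

extended by zero outside $\hat\Omega_\varepsilon$ and $\hat Q$. Put

$$U=\{(z,Z)\in\mathbb R^N\times\mathbb R^{N\times N}:\det(I+Z)>0\}.$$

The transformation is **admissible** if all $a_\varepsilon$ take values in one compact set $K\subset U$, and $a_\varepsilon\to a$ in $L^2$. Wiedemann's locally periodic transformations are admissible, as we check in Section 4.

A hat on a function denotes its pull-back: $\hat u_\varepsilon=u_\varepsilon\circ\psi_\varepsilon$ on $\hat\Omega_\varepsilon$, and $\hat u=u\circ\Phi$ on $\hat Q$.

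**Theorem 1.** *For every admissible transformation and every $1<p<\infty$, the following hold, with all convergences in $L^p$.*

**(a)** *For $u_\varepsilon\in L^p(\Omega_\varepsilon)$ and $u\in L^p(Q)$,*
$$u_\varepsilon\rightharpoonup u\iff\hat u_\varepsilon\rightharpoonup\hat u.$$

**(b)** *For $w_\varepsilon\in W^{1,p}(\Omega_\varepsilon)$ and $\xi\in L^p(Q)^N$,*
$$\nabla w_\varepsilon\rightharpoonup\xi\iff\nabla\hat w_\varepsilon\rightharpoonup(I+M)^\top\hat\xi.$$

**(c)** *For $u_\varepsilon\in L^p(\Omega_\varepsilon)$ and $u\in L^p(Q)$,*
$$u_\varepsilon\to u\iff\hat u_\varepsilon\to\hat u.$$

## 3. Proof

**Lemma 2.** *Let $a_\varepsilon\to a$ in $L^2$, where all $a_\varepsilon$ take values in a compact set $K\subset\mathbb R^m$. Then $a\in K$ almost everywhere. If $v_\varepsilon\rightharpoonup v$ in $L^p$, and $F(x,y,s)$ is continuous on $B\times\mathbb R^N\times K$ and periodic in $y$, then*

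$$\int v_\varepsilon\,F\Big(x,\frac x\varepsilon,a_\varepsilon\Big)\longrightarrow\iint v\,F(x,y,a).\tag{3}$$

*In particular,*

$$f(a_\varepsilon)\,v_\varepsilon\rightharpoonup f(a)\,v\quad\text{in }L^p\qquad\text{for every }f\in C(K).\tag{4}$$

*Proof.* First let $F$ be bounded and uniformly continuous on all of $B\times\mathbb R^N\times\mathbb R^m$, and periodic in $y$. Given $\eta>0$, there is then an $L>0$ such that

$$|F(x,y,s)-F(x,y,t)|^{p'}\le\eta+L|s-t|^2\qquad\text{for all }x,y,s,t.$$

Choose $b\in\mathcal C^m$ with $L\|a-b\|_2^2<\eta$. By the hypothesis and (1),

$$\|a_\varepsilon-b^\varepsilon\|_2^2=\|a_\varepsilon\|_2^2-2\int a_\varepsilon\cdot b^\varepsilon+\|b^\varepsilon\|_2^2\longrightarrow\|a-b\|_2^2.$$

Replace $a_\varepsilon$ by $b^\varepsilon$ and $a$ by $b$ in (3). By Hölder's inequality, for small $\varepsilon$ this changes each side by at most $R\,((|B|+1)\eta)^{1/p'}$, where $R$ bounds $\|v_\varepsilon\|_p$ and $\|v\|_p$. After the replacement, (3) is the definition of $v_\varepsilon\rightharpoonup v$ with the test function $F(x,y,b(x,y))\in\mathcal C$. Since $\eta$ is arbitrary, (3) holds for this $F$.

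The choice $v_\varepsilon=1$, $F=\min\{1,\operatorname{dist}(s,K)\}$ shows that $a\in K$ almost everywhere.

A general $F$ is a continuous function on the compact set $B\times(\mathbb R^N/\mathbb Z^N)\times K$. By Tietze's theorem it has a continuous, compactly supported extension to $B\times(\mathbb R^N/\mathbb Z^N)\times\mathbb R^m$, and the first case applies. For (4), take $F=\varphi(x,y)f(s)$. ∎

*Proof of Theorem 1.* Let $c>0$ and $C$ be the minimum and maximum of $\det(I+Z)$ on $K$. The Jacobians $J_\varepsilon=\det(I+M_\varepsilon)$ and $J=\det(I+M)$ lie in $[c,C]$ almost everywhere, the latter by Lemma 2. Changing variables in $x$, and in $y$ for fixed $x$, gives

$$\int h_\varepsilon=\int J_\varepsilon\hat h_\varepsilon,\qquad\iint h=\iint J\hat h\tag{5}$$

for nonnegative measurable, or integrable, functions $h_\varepsilon$ on $\Omega_\varepsilon$ and $h$ on $Q$. Thus the pull-backs are isomorphisms of the $L^p$ spaces, with bounds independent of $\varepsilon$ in both directions.

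**Step 1: one direction of (a).** Suppose $\hat u_\varepsilon\rightharpoonup\hat u$. Then $u_\varepsilon$ is bounded in $L^p$. For $\varphi\in\mathcal C$, formula (5) gives

$$\begin{aligned}
\int u_\varepsilon\varphi^\varepsilon
&=\int\hat u_\varepsilon\,J_\varepsilon\,\varphi\Big(x+\varepsilon d_\varepsilon,\frac x\varepsilon+d_\varepsilon\Big)\\
&=\int\hat u_\varepsilon\,J_\varepsilon\,\varphi\Big(x,\frac x\varepsilon+d_\varepsilon\Big)+o(1)\\
&\longrightarrow\iint\hat u\,J\,\varphi(x,y+d)=\iint u\varphi.
\end{aligned}$$

The second line holds because $\varphi$ is uniformly continuous and $d_\varepsilon$ is uniformly bounded. The limit is (3) with $F(x,y,z,Z)=\det(I+Z)\,\varphi(x,y+z)$. Hence $u_\varepsilon\rightharpoonup u$.

**Step 2: the other direction.** It suffices to show that $(\psi_\varepsilon^{-1},\Phi^{-1})$ is admissible, because Step 1 for this transformation is the converse implication.

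Let $a_\varepsilon'$ and $a'$ be its data. The map

$$g(z,Z)=\big(-z,\ (I+Z)^{-1}-I\big)$$

is continuous from $U$ to $U$. By the formula for the derivative of an inverse, the pull-backs of $a'_\varepsilon$ and $a'$ are $g(a_\varepsilon)$ and $g(a)$. This remains true after extension by zero, since $g(0)=0$. In particular, all $a'_\varepsilon$ take values in the compact set $g(K)\cup\{0\}\subset U$.

By (4) with $v_\varepsilon=1$,

$$g(a_\varepsilon)\rightharpoonup g(a)\quad\text{and}\quad|g(a_\varepsilon)|^2\rightharpoonup|g(a)|^2\qquad\text{in }L^2.$$

Step 1 turns these into $a'_\varepsilon\rightharpoonup a'$ and $|a'_\varepsilon|^2\rightharpoonup|a'|^2$. Testing the latter with $\varphi=1$ gives $\|a'_\varepsilon\|_2\to\|a'\|_2$. So $a'_\varepsilon\to a'$ in $L^2$, and (a) is proved.

**Step 3: proof of (b).** Since $D\psi_\varepsilon$ and its inverse are bounded, the Sobolev chain rule [3, Proposition 9.6] gives $\hat w_\varepsilon\in W^{1,p}(\hat\Omega_\varepsilon)$ and

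$$\nabla\hat w_\varepsilon=(I+M_\varepsilon)^\top\big((\nabla w_\varepsilon)\circ\psi_\varepsilon\big).$$

By (a), $\nabla w_\varepsilon\rightharpoonup\xi$ is equivalent to $(\nabla w_\varepsilon)\circ\psi_\varepsilon\rightharpoonup\hat\xi$. The matrix $(I+M_\varepsilon)^\top$ and its inverse are continuous functions of $a_\varepsilon\in K$. By (4) we may multiply a weakly convergent sequence by either of them. This proves both directions of (b).

**Step 4: proof of (c).** By (a), either side of (c) implies both weak convergences. It remains to compare

$$\Delta_\varepsilon=\|u_\varepsilon\|_p^p-\|u\|_p^p\qquad\text{and}\qquad\hat\Delta_\varepsilon=\|\hat u_\varepsilon\|_p^p-\|\hat u\|_p^p.$$

By (5),

$$\begin{aligned}
\Delta_\varepsilon-c\hat\Delta_\varepsilon&=\|(J_\varepsilon-c)^{1/p}\hat u_\varepsilon\|_p^p-\|(J-c)^{1/p}\hat u\|_p^p,\\
C\hat\Delta_\varepsilon-\Delta_\varepsilon&=\|(C-J_\varepsilon)^{1/p}\hat u_\varepsilon\|_p^p-\|(C-J)^{1/p}\hat u\|_p^p.
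\end{aligned}$$

By (4) and (2), both right-hand sides have nonnegative lower limit. Therefore

$$c\hat\Delta_\varepsilon-o(1)\le\Delta_\varepsilon\le C\hat\Delta_\varepsilon+o(1),$$

and $\Delta_\varepsilon\to0$ if and only if $\hat\Delta_\varepsilon\to0$. ∎

## 4. Wiedemann's formulation

We now check that Theorem 1 contains the four statements of [9].

### The hypotheses

In [9, Definition 3.2], $\Omega$ is a bounded open Lipschitz set, and $Y^*\subset Y$ is open with Lipschitz periodic extension $Y^*_\#$. The reference domains are $\hat\Omega_\varepsilon=\Omega\cap\varepsilon Y^*_\#$ and $\hat Q=\Omega\times Y^*$. The maps $\psi_\varepsilon$ and $\psi_0(x,\cdot):Y^*\to Y_x^*\subset Y$ are $C^1$-diffeomorphisms up to the boundary. In our notation, the remaining assumptions are:

- $\det D\psi_\varepsilon\ge c_J>0$ and $|d_\varepsilon|+|M_\varepsilon|\le C_0$;
- $d\in L^\infty(\Omega;C^1_\#(\overline{Y^*}))^N$, where $\#$ denotes periodicity;
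- $d_\varepsilon\to d$ and $M_\varepsilon\to M$ in $L^r$ for every $1<r<\infty$.

Such a transformation is admissible, with

$$K=\{(z,Z):|z|+|Z|\le C_0,\ \det(I+Z)\ge\min(c_J,1)\}.$$

The measurability we require is implicit in [9] and holds automatically. After a null set of $x$ is discarded, $\Phi$ is Borel in $x$ and continuous in $y$, hence Borel. An injective Borel map on a Borel subset of Euclidean space has Borel image and Borel inverse [4, Corollary 15.2].

The test functions in [9] form the space $L^{p'}(G;C_\#(Y))$, where $G$ is $\Omega$ or a bounded neighbourhood of it. This gives the same notion of convergence as ours. Convergence against that space implies boundedness, by the uniform boundedness principle. Conversely, $\mathcal C$ restricts to a dense subspace of it, and its norm dominates $\|\varphi^\varepsilon\|_{L^{p'}(G)}$.

Thus **Theorem 3.8** of [9] is a case of Theorem 1(a).

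### The gradient rules

As in [9], put

$$\hat V=L^p(\Omega;W^{1,p}_\#(Y^*)),\qquad V=L^p(\Omega;W^{1,p}_\#(Y^*_x)):=\{f\circ\Phi^{-1}:f\in\hat V\}.$$

For $v\in V$, the chain rule in $y$ reads $(I+M)^\top((\nabla_yv)\circ\Phi)=\nabla_y(v\circ\Phi)$.

Let $u_\varepsilon\in W^{1,p}(\Omega_\varepsilon)$ and $u_0\in V$. Theorem 1(b) with $w_\varepsilon=\varepsilon u_\varepsilon$ gives **Theorem 3.9**:

$$\varepsilon\nabla u_\varepsilon\rightharpoonup\nabla_yu_0\iff\varepsilon\nabla\hat u_\varepsilon\rightharpoonup\nabla_y(u_0\circ\Phi).\tag{6}$$

Now let $u_0\in W^{1,p}(\Omega)$ and $u_1\in V$. Since $u_0$ does not depend on $y$, we have $M^\top\nabla u_0=\nabla_y(d\cdot\nabla u_0)$ on $\hat Q$. Theorem 1(b) with $w_\varepsilon=u_\varepsilon$ gives **Theorem 3.10**:

$$\nabla u_\varepsilon\rightharpoonup\chi_Q\nabla u_0+\nabla_yu_1\iff\nabla\hat u_\varepsilon\rightharpoonup\chi_{\hat Q}\nabla u_0+\nabla_yu_1^\sharp,\tag{7}$$

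where

$$u_1^\sharp=u_1\circ\Phi+(\psi_0-y)\cdot\nabla u_0,\qquad\text{equivalently}\qquad u_1=u_1^\sharp\circ\Phi^{-1}+(\psi_0^{-1}-y)\cdot\nabla u_0.\tag{8}$$

Here $\psi_0^{-1}$ is the inverse in $y$, and $u_1^\sharp$ is called $\hat u_1$ in [9].

The pull-back is a bijection from $V$ to $\hat V$. So is $u_1\mapsto u_1^\sharp$, because $d\cdot\nabla u_0\in\hat V$. Hence, in both (6) and (7), if either sequence has a limit of the stated form, so does the other. Both bijections respect the addition of functions of $x$ alone, so they pass to the quotient spaces modulo constants in $y$.

A gradient fixes its potential only up to constants of integration. When $u_0$ is normalised as the limit of $u_\varepsilon$, Theorem 1(a) identifies the limit of $\hat u_\varepsilon$:

- In (6), $u_\varepsilon\rightharpoonup u_0$ is equivalent to $\hat u_\varepsilon\rightharpoonup u_0\circ\Phi$.
- In (7), $u_\varepsilon\rightharpoonup\chi_Qu_0$ is equivalent to $\hat u_\varepsilon\rightharpoonup\chi_{\hat Q}u_0$.

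Connectedness of $Y^*_\#$, assumed in Theorem 3.10, is needed only to make the decomposition in (7) unique. Indeed, if $\nabla u_0+\nabla_yv=0$ with $v\in\hat V$, then $y\cdot\nabla u_0+v$ is constant in $y$ on the connected set $Y^*_\#$. Periodicity forces $\nabla u_0=0$ and $v=v(x)$.

### Strong convergence

**Theorem 3.14** of [9] follows from Theorem 1(c) and the standard fact that $v_\varepsilon\to v$ in $L^p$ implies $v_\varepsilon\to v$ in $L^q$ for $1<q<p$.

For completeness, here is a proof of that fact. Take $\varphi\in\mathcal C$ with $\|v-\varphi\|_p\le\delta$. By (1) and (2),

$$\lim\|v_\varepsilon\|_p=\|v\|_p,\qquad\lim\|\varphi^\varepsilon\|_p\le\|v\|_p+\delta,\qquad\liminf\|v_\varepsilon+\varphi^\varepsilon\|_p\ge2\|v\|_p-\delta.$$

By uniform convexity of $L^p(B)$, the quantity $\limsup_\varepsilon\|v_\varepsilon-\varphi^\varepsilon\|_p$ tends to $0$ with $\delta$. By Hölder's inequality, so do $\limsup_\varepsilon\|v_\varepsilon-\varphi^\varepsilon\|_q$ and $\|v-\varphi\|_q$. Since $\|\varphi^\varepsilon\|_q\to\|\varphi\|_q$ by (1), it follows that $\|v_\varepsilon\|_q\to\|v\|_q$.

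### Remark on the limit equations

Write $\Psi=I+M$. Pulling back a diffusion problem with limit coefficient $A\in L^\infty(Q)^{N\times N}$ produces the coefficient $J\Psi^{-1}\hat A\Psi^{-\top}$. For $\xi,\zeta\in L^2(Q)^N$, formula (5) gives

$$\iint J\Psi^{-1}\hat A\Psi^{-\top}(\Psi^\top\hat\xi)\cdot(\Psi^\top\hat\zeta)=\iint A\xi\cdot\zeta.$$

So applying the correspondence of Theorem 1(b) to both the solution and the test function removes $\psi_0$ from the limit equation. This is the back-transformation of [9, Section 4.3].
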